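\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}

\title{Anisotropic black branes in Gauss-Bonnet gravity\\ at finite coupling and arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study five-dimensional AdS gravity with a Gauss-Bonnet term, a dilaton and an axion linear in one spatial coordinate. The black branes of this theory were known to second order in the anisotropy $a$, and its holographic renormalization to first order in the Gauss-Bonnet coupling $\lambda$. We remove both restrictions. For $-1\le\lambda<1/10$, which contains the whole causality window, we prove that a regular, asymptotically AdS black brane exists for every value of $a/T$. For all $\lambda<1/4$ we find a Lifshitz-like scaling solution and prove that $AdS_5$ flows to it at zero temperature, contrary to an earlier expectation. For $1/5\le\lambda<1/4$ we show instead that $a/T$ is bounded on the regular branch of black branes. We then derive the counterterms, conformal anomaly and 1-point functions exactly in $\lambda$, for arbitrary sources and any sigma model of massless scalars. As applications we obtain the equation of state through order $a^4$ and the low temperature laws for the entropy and shear viscosities.
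\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena,GKP,Witten} turns questions about strongly coupled plasmas into questions about black branes. Einstein gravity describes only a narrow class of field theories, with equal central charges. The simplest way out of this class is to add a Gauss-Bonnet (GB) term \cite{Lovelock}, which keeps the field equations of second order and admits exact isotropic black branes \cite{Cai}. Causality and positivity of energy flux in the boundary theory restrict its coupling $\lambda$ to the window \cite{Brigante,BuchelMyers,Hofman}
\be
-7/36\le\lambda\le 9/100\,.
\label{window}
\ee
Even there a finite $\lambda$ should be regarded as a bottom-up model \cite{CEMZ}, and we treat it as such.

A second generalization, motivated by heavy ion collisions, is to break isotropy with an axion $\chi=az$. In Einstein gravity this drives a flow from $AdS_5$ to a Lifshitz-like geometry with exponent $3/2$, found by Azeyanagi, Li and Takayanagi \cite{ALT}. The corresponding black branes were constructed by Mateos and Trancanelli \cite{MT}, analytically at small $a/T$ and numerically in general; see \cite{DGS,GGP} for extensions.

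Jahnke, Misobuchi and Trancanelli \cite{JMT} combined the two ingredients. They found the black brane to order $a^2$ and carried out holographic renormalization to first order in $\lambda$. They left open the solution at larger anisotropy and the effect of the conformal anomaly, which first appears at order $a^4$. They also expected, without proof, that the Lifshitz-like infrared region would not survive at $\lambda\ne0$. Later applications used the same $O(a^2)$ background \cite{JM}. Scaling geometries with a GB term and a linear axion were obtained in \cite{Sajadi}, but to first order in the coupling, with the scalar potentials reconstructed from the metric, and without an interpolation to AdS.

Our first result is a non-perturbative description of the solutions of this theory. We show that a Lifshitz-like solution exists for every $\lambda<1/4$ and is the endpoint of a flow from $AdS_5$. We prove that black branes exist for all $a/T$ when $-1\le\lambda<1/10$. As far as we know, this rested on numerical evidence even at $\lambda=0$. We also prove that some restriction on $\lambda$ is necessary. The existence proof is a shooting argument, of the kind familiar from the Einstein-Yang-Mills system \cite{BFM}. The additional difficulty here is that the GB equations can degenerate at a finite radius, and this has to be excluded by a priori bounds.

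Our second result is the holographic renormalization of the theory at finite $\lambda$. For axion-dilaton Einstein gravity this was done in \cite{Yiannis,CGHR}. Pure GB gravity was treated to first order in \cite{LiuSabra} and at finite coupling in \cite{Anastasiou}. Anomalies and 1-point functions of related models with a single, non-minimally coupled scalar were studied in \cite{WuStone,Wu}. We allow any sigma model of massless scalars and arbitrary sources. The expansion in $\lambda$ was needed in \cite{JMT} to invert the relation between momenta and extrinsic curvature. We avoid that step by working with the extrinsic curvature itself, in the spirit of \cite{PS}, and by expanding the curvature around its AdS value, as in \cite{Miao,Anastasiou}.

In Sec.~\ref{sec2} we reduce the field equations and state our results on their solutions. Sec.~\ref{sec3} contains the renormalization, which we apply to the black branes in Sec.~\ref{sec4}. Transport is discussed in Sec.~\ref{sec5} and open questions in Sec.~\ref{sec6}. The statements of Sec.~\ref{sec2} are proved in two appendices.

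\section{Action and solutions}
\label{sec2}

We set $16\pi G=1$ and take the action of \cite{JMT},
\be
S=\int d^5x\sqrt{-g}\left[R+12-\frac12(\partial\phi)^2-\frac{e^{2\phi}}2(\partial\chi)^2+\frac\lambda2\left(R^2-4R_{\mu\nu}^2+R_{\mu\nu\rho\sigma}^2\right)\right]+S_{\rm bdry}\,,
\label{action}
\ee
where $S_{\rm bdry}$ is the Gibbons-Hawking-Myers term \cite{Myers}. Throughout, $\lambda<1/4$ and
\be
b=2\lambda\,,\qquad \Delta=\sqrt{1-4\lambda}\,,\qquad \ell^2=\tfrac12(1+\Delta)\,,
\ee
with $\ell$ the radius of the AdS vacuum. Our Ansatz is
\be
ds^2=dr^2-e^{2A_0}dt^2+e^{2A_1}dx^2+e^{2A_2}dy^2+e^{2A_3}dz^2\,,\qquad \chi=az\,,
\label{ansatz}
\ee
where $A_2=A_1$, and the $A_i$ and $\phi$ depend only on $r$. The axion equation and the off-diagonal metric equations then hold identically. We write
\be
h_i=A_i'\,,\qquad V=e^{A_0+A_1+A_2+A_3}\,,\qquad W=\tfrac12a^2e^{2\phi-2A_3}\,.
\ee
With a lapse $N$ restored, the remaining equations follow from
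\be
L=V\Big[\frac1N\Big(2\sum_{i<j}h_ih_j-\frac12\phi'^2\Big)-\frac{2b}{N^3}h_0h_1h_2h_3+N(12-W)\Big]\,.
\label{Lred}
\ee
It is convenient to use the variables
\be
f=h_1^2\,,\qquad m=h_0h_1\,,\qquad q=h_3/h_1\,,\qquad n=1-q\,,
\ee
which are finite at a horizon, and the abbreviations
\be
D=1-bf\,,\qquad E=1-bfq\,,\qquad M=1-bm\,,\qquad J=3M-\frac{bn(m-f)}{E}\,.
\ee
Varying $N$ and setting $N=1$, we obtain a constraint. The momenta $p_i=\partial L/\partial h_i$ and $p_\phi=-V\phi'$ obey $p_i'=L+2VW\delta_{i3}$ and $p_\phi'=-2VW$. There are therefore two conserved quantities,
\be
p_1-p_0=2V(h_0-h_1)E\,,\qquad p_3+p_\phi-p_1=V\left[2(h_1-h_3)M-\phi'\right].
\label{charges}
\ee
The second vanishes at a regular horizon, and we set it to zero at $T=0$ as well. Thus
\be
\phi'=2(h_1-h_3)M\,,
\label{phiprime}
\ee
which generalizes the relation between the dilaton and $g_{zz}/g_{xx}$ used in \cite{MT}. The constraint becomes
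\be
6-\tfrac12W=(2+q)m+f\left(1+2q-3bmq-n^2M^2\right),
\label{constraint}
\ee
and with its help the other equations take the form
\begin{align}
\left[V(2h_1+h_3D)\right]'&=V\Sigma\,,\qquad \Sigma\equiv12-W+2bmfq\,,\label{eqA}\\
\left[V(h_1-h_3)M\right]'&=VW\,,\label{eqB}\\
\left[V(h_0-h_1)E\right]'&=0\,.\label{eqC}
\end{align}
These can be solved for the second derivatives when $DEJ\ne0$. We say that a black brane lies on the \emph{regular branch} if $h_1>0$ outside the horizon and $D,E,M,J>0$ on and outside it. The isotropic GB black brane has these properties.

We place the horizon at $r=0$ and choose units in which $\rho\equiv A_1$ vanishes there. At $r\to0$, eqs.~\eqref{eqA} and \eqref{eqB} give, with $y=mq$,
\be
2m_\Hh+y_\Hh=6-\tfrac12W_\Hh\,,\qquad (m_\Hh-y_\Hh)M_\Hh=\tfrac12W_\Hh\,.
\label{hor}
\ee
Eliminating $y_\Hh$ leaves
\be
3(m_\Hh-2)(1-bm_\Hh)=\tfrac12b\,m_\Hh W_\Hh\,,
\label{quad}
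\ee
whose root connected to the isotropic value $m_\Hh=2$ is
\be
m_\Hh=\frac{12}{k+\sqrt{k^2-144\lambda}}\,,\qquad k=3+\lambda(12-W_\Hh)\,.
\label{mH}
\ee
The black branes are thus labeled by the single number $W_\Hh$. If the solution is asymptotically AdS, we shift $A_0$, $A_3$ and $\phi$ by constants so that $A_0-A_1$, $A_3-A_1$ and $\phi$ vanish at the boundary. Let $u=h_0h_1-h_1'-h_1^2$. The logarithmic $\rho$-derivatives of $We^{2\rho}$, $e^{A_0-A_1}/h_1$ and $e^{A_1-A_3}$ are $2n(2M+1)$, $u/f$ and $n$. The anisotropy, temperature and entropy density are then
\be
a=\sqrt{2W_\Hh}\,e^{\int_0^\infty n(2M+1)d\rho}\,,\qquad
T=\frac{\ell\,m_\Hh}{2\pi}\,e^{-\int_0^\infty (u/f)d\rho}\,,\qquad
s=4\pi\,e^{\int_0^\infty n\,d\rho}\,,
\label{aTs}
\ee
where we used that the area law holds for planar GB horizons \cite{Cai}.

We can now state our three results. The first two are proved in App.~\ref{appA} and the third in App.~\ref{appB}.

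\paragraph{I. Zero temperature.}
\emph{For every $\lambda<1/4$ the equation
\be
(1-D_*)(4D_*^2+5D_*+2)=8\lambda(2D_*+1)
\label{cubic}
\ee
has exactly one positive root. With
\be
\zeta=1+\frac1{2D_*}\,,\qquad f_*=\frac{4(2D_*+1)}{4D_*^2+5D_*+2}\,,
\label{zeta}
\ee
the theory has the exact solution
\be
ds^2=dr^2+e^{2\sqrt{f_*}\,r}(-dt^2+dx^2+dy^2)+e^{2\sqrt{f_*}\,r/\zeta}dz^2\,,\qquad
a^2e^{2\phi}=\frac{f_*(3\zeta+1)}{\zeta^2}\,e^{2\sqrt{f_*}\,r/\zeta}\,.
\label{lif}
\ee
For every $a\neq0$ there is a smooth domain wall which approaches \eqref{lif} as $r\to-\infty$ and $AdS_5$ of radius $\ell$ as $r\to\infty$.}

\medskip
At $\lambda=0$ we recover $\zeta=3/2$ and $f_*=12/11$, the values of \cite{ALT}. The exponent $\zeta=\frac32+\frac{12}{11}\lambda+\ldots$ increases from $1$ to $\infty$ as $\lambda$ goes from $-\infty$ to $1/4$. No tuning of the cosmological constant is needed.

\paragraph{II. Finite temperature.}
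\emph{Let $-1\le\lambda<1/10$. There is a $W_c\in(0,2)$ such that every $W_\Hh\in(0,W_c)$ gives an asymptotically AdS black brane on the regular branch, smooth on and outside the horizon. Along this family $a/T$ is continuous and takes every value in $(0,\infty)$. The solution with $W_\Hh=W_c$ is a black brane asymptotic to \eqref{lif}. As $W_\Hh\to W_c$ one has $T/a\to0$ and
\be
s=c_s\,a^{1-1/\zeta}\,T^{2+1/\zeta}\,(1+o(1))\,,\qquad
\frac{g_{xx}}{g_{zz}}\Big|_\Hh=c_g\Big(\frac Ta\Big)^{2-2/\zeta}(1+o(1))\,,
\label{lowT}
\ee
with positive constants $c_s$ and $c_g$ that depend only on $\lambda$.}

\medskip
The solution of \cite{JMT} is the expansion of this family to first order in $W_\Hh$.

\paragraph{III. Large coupling.}
\emph{Let $1/5\le\lambda<1/4$. There is a constant $C(\lambda)$ such that every asymptotically AdS black brane \eqref{ansatz} on the regular branch obeys $|a|\le C(\lambda)\,T$.}

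\medskip
At these couplings the zero temperature flow exists, but at fixed $a$ the regular branch stays above a positive temperature.

\section{Holographic renormalization}
\label{sec3}

In this section the boundary metric and the scalar sources are arbitrary. We replace the scalar terms in \eqref{action} by $-\frac12G_{AB}(\varphi)\,\partial\varphi^A\!\cdot\partial\varphi^B$, for any target metric $G_{AB}$ with Christoffel symbols $\Gamma^A_{BC}$. The results are the anomaly \eqref{anomaly}, the action \eqref{Sren} and the 1-point functions \eqref{Tij} and \eqref{OA}.

\subsection{Radial decomposition}

We factor out the AdS radius and, in this section only, use a dimensionless $r$,
\be
ds^2=\ell^2\left(dr^2+\gamma_{ij}dx^idx^j\right),\qquad v=e^{-r}\,,\qquad \alpha=\lambda/\ell^2\,.
\ee
Then $\Delta=1-2\alpha$. In terms of the rescaled metric, the action is $\ell^3$ times \eqref{action} with $\lambda\to\alpha$ and $12\to12(1-\alpha)$. A dot denotes $\partial_r$, and the extrinsic curvature is $K=\frac12\gamma^{-1}\dot\gamma$. The on-shell action varies as $\delta S=\ell^3\int\sqrt{-\gamma}\,(\pi^{ij}\delta\gamma_{ij}+\pi_A\delta\varphi^A)$, with the standard momenta \cite{Davis,LiuSabra}
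\be
\pi^i_j=\delta^{i\,i_1}_{j\,j_1}K^{j_1}_{i_1}+\frac\alpha2\,\delta^{i\,i_1i_2i_3}_{j\,j_1j_2j_3}K^{j_1}_{i_1}\Big(\mathcal R^{j_2j_3}_{i_2i_3}-\frac23K^{j_2}_{i_2}K^{j_3}_{i_3}\Big)\,,\qquad \pi_A=-G_{AB}\dot\varphi^B\,.
\label{momenta}
\ee
Here $\mathcal R$ is the curvature of $\gamma$. We split it into the Weyl tensor $C$ and the Schouten tensor $P_{ij}=\frac12(\mathcal R_{ij}-\frac16\mathcal R\gamma_{ij})$. The scalars enter through
\be
X_{ij}=G_{AB}\partial_i\varphi^A\partial_j\varphi^B\,,\qquad \tau^A=\Box\varphi^A+\Gamma^A_{BC}\partial_i\varphi^B\partial^i\varphi^C\,,
\ee
and we define
\be
Y=\frac1{4\Delta}\Big(X-\frac16\tr X\Big)\,,\qquad \Pi=P-Y\,.
\ee
We use matrix notation and leave the unit matrix implicit. For symmetric tensors $A$ and $B$ let
\be
\widehat A=\tr A-A\,,\quad e(A)=\tfrac12\left[(\tr A)^2-\tr A^2\right],\quad (A\circ B)^i_j=\delta^{i\,i_1i_2}_{j\,j_1j_2}A^{j_1}_{i_1}B^{j_2}_{i_2}\,,
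\ee
and $(C\cdot A)_{ij}=C_{ikjl}A^{kl}$. Then $A\circ A=2[e(A)-A\tr A+A^2]$ has trace $4e(A)$, and the Euler density is $E_4=C^2+16e(P)$.

We consider solutions with a Fefferman-Graham (FG) expansion,
\begin{align}
\gamma&=v^{-2}\left[g_{(0)}+v^2g_{(2)}+v^4\left(g_{(4)}+2h_{(4)}\log v\right)+\ldots\right],\nonumber\\
\varphi&=\varphi_{(0)}+v^2\varphi_{(2)}+v^4\left(\varphi_{(4)}+2\tilde\varphi_{(4)}\log v\right)+\ldots\,.
\label{FG}
\end{align}
Below, $\simeq$ means equality up to $O(v^6)$ times powers of $\log v$, in an orthonormal frame. Indices on the coefficients in \eqref{FG} are raised with $g_{(0)}$. Writing $K=1+\kappa$, we have
\be
\kappa\simeq-v^2g_{(2)}-v^4\left(2g_{(4)}+h_{(4)}+4h_{(4)}\log v-g_{(2)}^2\right).
\label{kappa}
\ee
We may therefore expand in $\kappa$ instead of $\alpha$. Contracting the Kronecker deltas in \eqref{momenta} gives
\be
\pi\simeq(3-2\alpha)+\Delta\widehat\kappa+4\alpha\widehat P+\alpha\left(2\,C\cdot\kappa+2\,\kappa\circ P-\kappa\circ\kappa\right).
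\label{piexp}
\ee

\subsection{Asymptotic field equations}

Let $F^{\mu\nu}_{\rho\sigma}=R^{\mu\nu}_{\rho\sigma}+\delta^{\mu\nu}_{\rho\sigma}$, which vanishes in AdS. The metric equations are exactly
\be
-\frac\Delta4\,\delta^{\mu\,\mu_1\mu_2}_{\nu\,\nu_1\nu_2}F^{\nu_1\nu_2}_{\mu_1\mu_2}-\frac\alpha{16}\,\delta^{\mu\,\mu_1\ldots\mu_4}_{\nu\,\nu_1\ldots\nu_4}F^{\nu_1\nu_2}_{\mu_1\mu_2}F^{\nu_3\nu_4}_{\mu_3\mu_4}
=\frac12G_{AB}\Big(\partial^\mu\varphi^A\partial_\nu\varphi^B-\frac12\delta^\mu_\nu\,\partial\varphi^A\!\cdot\partial\varphi^B\Big)\,.
\ee
The Gauss and Ricci equations give
\be
F^{ij}_{kl}=C^{ij}_{kl}+4\delta^{[i}_{[k}(P-\kappa)^{j]}_{l]}-2\kappa^i_{[k}\kappa^j_{l]}\,,\qquad F^{ri}_{rj}=-(\dot\kappa+2\kappa+\kappa^2)^i_j\,.
\ee
These are $O(v^2)$ and $O(v^4\log v)$ respectively, while $F^{ri}_{jk}=O(v^3)$ by the Codazzi equation. In the $ij$ equations every term quadratic in $F$ carries one upper and one lower index $r$. All such terms are therefore $\simeq0$, and the quadratic term survives only in the $rr$ equation. We obtain
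\begin{align}
\left(\dot\kappa+4\kappa+\kappa^2-2\Pi\right)^{\wedge}+\tfrac12\kappa\circ\kappa+\frac{|\dot\varphi|^2}{4\Delta}&\simeq0\,,\label{ij}\\
6\Delta\tr(\kappa-\Pi)+2\Delta\,e(\kappa)-\frac\alpha2\left[C^2+16e(P-\kappa)\right]-\tfrac12|\dot\varphi|^2&\simeq0\,,\label{rr}
\end{align}
where $(\cdots)^\wedge$ is the hat operation and norms are taken with $G_{AB}$. The scalar equation is
\be
\ddot\varphi^A+\Gamma^A_{BC}\dot\varphi^B\dot\varphi^C+(4+\tr\kappa)\dot\varphi^A+\tau^A=0\,.
\label{scalar}
\ee
At order $v^2$ these give
\be
g_{(2)}=-\Pi[g_{(0)},\varphi_{(0)}]\,,\qquad \varphi_{(2)}=\tfrac14\tau[g_{(0)},\varphi_{(0)}]\,.
\ee
Now set $\xi=\kappa-\Pi[\gamma,\varphi]$, with $\Pi$ evaluated on the fields at radius $r$. The inverse of the hat operation is $B\mapsto\frac13\tr B-B$, so \eqref{ij} reads
\be
2\xi\simeq-(\dot\kappa+2\kappa)-\kappa\tr\kappa+\tfrac13e(\kappa)-\frac{|\dot\varphi|^2}{12\Delta}\,.
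\ee
Inserting \eqref{FG} here, in \eqref{rr} and in \eqref{scalar}, we find
\begin{align}
\xi&\simeq-v^4\Big[2g_{(4)}+(3+4\log v)h_{(4)}-g_{(2)}^2+\tfrac12g_{(2)}\tr g_{(2)}-\tfrac16e(g_{(2)})+\frac{|\tau|^2}{96\Delta}\Big]\,,\label{xi}\\
6\Delta\tr\xi&\simeq v^4\Big[-2\Delta\,e(\Pi)+\frac\alpha2\left(C^2+16e(Y)\right)+\tfrac18|\tau|^2\Big]\,,\label{trxi}\\
-\dot\varphi^A-\tfrac12\tau^A[\gamma,\varphi]&\simeq v^4\Big[4\varphi^A_{(4)}+(6+8\log v)\tilde\varphi^A_{(4)}+2\Gamma^A_{BC}\varphi^B_{(2)}\varphi^C_{(2)}+\varphi^A_{(2)}\tr g_{(2)}\Big]\,.\label{piA}
\end{align}
The square brackets are evaluated on the sources. Comparing \eqref{xi} with \eqref{trxi} fixes $\tr g_{(4)}$ and shows that $\tr h_{(4)}=0$.

\subsection{Counterterms and 1-point functions}

Consider the local functional
\be
S_{\rm loc}=\ell^3\int d^4x\sqrt{-\gamma}\left[6-4\alpha+\tfrac12(1+2\alpha)\mathcal R-\tfrac14\tr X\right].
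\ee
The Einstein tensor of $\gamma$ is $-2\widehat P$, so the momenta of $S_{\rm loc}$ are $(3-2\alpha)+(1+2\alpha)\widehat P-\Delta\widehat Y$ and $\frac12\tau_A$. The scalar momentum of $S-S_{\rm loc}$ is thus \eqref{piA}, with its index lowered. By \eqref{piexp}, its metric momentum is
\be
\pi_{\rm sub}\simeq\Delta\widehat\xi+\alpha\left(2\,C\cdot\Pi+P\circ P-Y\circ Y\right).
\label{pisub}
\ee
Both are $O(v^4\log v)$, so $S_{\rm loc}$ removes all power divergences. Moving the cutoff changes the induced fields by $\dot\gamma=2\gamma(1+O(v^2))$ and $\dot\varphi=O(v^2)$. Hence
\be
\frac{d}{dr}(S-S_{\rm loc})=\int d^4x\sqrt{-g_{(0)}}\,\cA+O(v^2\log v)\,,\qquad \cA=2\ell^3\lim_{v\to0}v^{-4}\tr\pi_{\rm sub}\,.
\ee
When we insert \eqref{trxi} in the trace of \eqref{pisub}, the terms $e(Y)$ cancel and we are left with
\be
\boxed{\ \cA=\ell^3\Big[\Delta\left(\Pi_{ij}\Pi^{ij}-(\tr\Pi)^2\right)+\frac\alpha2E_4+\frac18|\tau|^2\Big]\,.\ }
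\label{anomaly}
\ee
It follows that
\be
S_{\rm ren}=\lim_{v\to0}\Big[S-S_{\rm loc}+\log v\int d^4x\sqrt{-\gamma}\,\cA[\gamma,\varphi]\Big]
\label{Sren}
\ee
is finite for all sources. The logarithms in its variation must then cancel, which determines the logarithmic coefficients in \eqref{FG}:
\be
\delta\!\int\!\sqrt{-g_{(0)}}\,\cA=-\ell^3\!\int\!\sqrt{-g_{(0)}}\left(4\Delta\,h_{(4)}^{ij}\delta g_{(0)ij}+8G_{AB}\tilde\varphi^A_{(4)}\delta\varphi^B_{(0)}\right).
\ee
We define the 1-point functions by $\delta S_{\rm ren}=\int\sqrt{-g_{(0)}}\,(\frac12\vev{T^{ij}}\delta g_{(0)ij}+\vev{\mathcal O_A}\delta\varphi^A_{(0)})$. They are given by the non-logarithmic parts of \eqref{pisub} and \eqref{piA}:
\begin{align}
\ell^{-3}\vev{T}={}&\Delta\left[4g_{(4)}+6h_{(4)}-2g_{(2)}^2+g_{(2)}\tr g_{(2)}-e(g_{(2)})\right]+\tfrac1{16}|\tau|^2\nonumber\\
&+\alpha\left[\tfrac16C^2+\tfrac83e(Y)+4\,C\cdot\Pi+2\,P\circ P-2\,Y\circ Y\right],\label{Tij}\\
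\ell^{-3}\vev{\mathcal O_A}={}&G_{AB}\left[4\varphi^B_{(4)}+6\tilde\varphi^B_{(4)}+2\Gamma^B_{CD}\varphi^C_{(2)}\varphi^D_{(2)}+\varphi^B_{(2)}\tr g_{(2)}\right].\label{OA}
\end{align}
These formulas are exact in $\lambda$. Adding a finite multiple of $\int\cA$ to \eqref{Sren} changes only the coefficients of $h_{(4)}$ and $\tilde\varphi_{(4)}$. The definition of $\cA$ and the diffeomorphism invariance of $S_{\rm ren}$ give the Ward identities
\be
\vev{T^i_i}=\cA\,,\qquad \nabla^i\vev{T_{ij}}=\vev{\mathcal O_A}\,\partial_j\varphi^A_{(0)}\,.
\ee

\subsection{Central charges and comparison}

For constant scalars, \eqref{anomaly} becomes $\cA=(\mathsf c\,C^2-\mathsf a\,E_4)/16\pi^2$ with
\be
\mathsf c=2\pi^2\ell^3(1-2\alpha)\,,\qquad \mathsf a=2\pi^2\ell^3(1-6\alpha)\,,
\ee
which are the known central charges \cite{HMS}. For the axion-dilaton system, \eqref{anomaly} agrees with the anomaly of \cite{JMT} to first order in $\lambda$, with one exception. The coefficient of $|\tau|^2$ there is twice ours, already at $\lambda=0$. The difference can be traced to a factor $\frac12$ that should multiply the squared scalar momenta in the Hamiltonian of that paper. Our coefficient is the one that reproduces the anomaly of \cite{MT}, as we show next.

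\section{Boundary stress tensor}
\label{sec4}

The black branes of Sec.~\ref{sec2} have an FG expansion (App.~\ref{appT0}) with $g_{(0)}=\eta$, $\phi_{(0)}=0$ and $\chi_{(0)}=az$. Then $Y=\frac{a^2}{24\Delta}{\rm diag}(-1,-1,-1,5)$ and $|\tau|^2=a^4$, so that
\be
\cA=\frac{\ell^3(1+3\Delta)}{24\Delta}\,a^4\,.
\label{Aa}
\ee
This holds for all $a/T$. At $\lambda=0$, restoring $1/16\pi G=N_c^2/8\pi^2$, it gives the value $N_c^2a^4/48\pi^2$ of \cite{MT}.

Write $\vev{T^i_j}={\rm diag}(-\mathcal E,P_\perp,P_\perp,P_\|)$. These entries and $\vev{\mathcal O_\phi}$ are the renormalized values of the momenta $p_i$ and $p_\phi$ of \eqref{Lred}. On our Ansatz each counterterm is $V$ times a function of $W$, so it contributes equally to $p_0$, $p_1$ and $p_3+p_\phi$. The charges \eqref{charges} are therefore not renormalized. At the horizon $p_0=p_\phi=0$ and $p_1=p_3=Ts$, whence
\be
\mathcal E+P_\perp=Ts\,,\qquad P_\perp-P_\|=\vev{\mathcal O_\phi}\,.
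\label{smarr}
\ee

Since $L=p_0'$, the renormalized value of $\int L\,dr$ is $-\mathcal E$. We vary it among solutions with the same $g_{(0)}$ and $\phi_{(0)}$. The horizon contributes $-Ts\,\delta(2A_1+A_3)=-T\delta s$. The parameter $a$ enters only through $ae^\phi$ and contributes $\vev{\mathcal O_\phi}\delta a/a$. For $\mathcal F=\mathcal E-Ts=-P_\perp$ this gives
\be
d\mathcal F=-s\,dT-\vev{\mathcal O_\phi}\frac{da}a\,.
\ee
Combining this with \eqref{smarr} and the trace identity, we find
\be
(T\partial_T+a\partial_a-4)\mathcal F=\cA
\label{CS}
\ee
wherever $T$ and $a$ are good coordinates on the family. These relations extend those of \cite{MT} to finite $\lambda$.

At high temperature $\mathcal F$ is a power series in $a^2$, by the analyticity established in App.~\ref{appA}. For $a=0$ one has $n=u=0$, so that $T=\ell/\pi$, $s=4\pi$ and $e^{A_0}=\ell h_1e^\rho$, with $\ell h_1=1+O(e^{-4\rho})$. To order $a^2$ we then have $p_\phi=-2\int VW\,dr=-\frac12\ell a^2(e^{2\rho}-1)$. The counterterm adds $\ell VW$, which leaves\footnote{This expectation value is stated to vanish in Sec.~4 of \cite{JMT}. By \eqref{smarr} it cannot vanish when the pressures differ, and the value \eqref{Ophi} also follows from inserting the dilaton profile of that paper in \eqref{OA}.}
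\be
\vev{\mathcal O_\phi}=\frac{\pi^2T^2a^2}{2\ell}+O(a^4)\,.
\label{Ophi}
\ee
At order $a^4$, eq.~\eqref{CS} forces the free energy to be $\cA\log(T/\Lambda)$, where the constant $\Lambda$ depends on $\lambda$ and on the scheme. The metric at this order is not needed. Up to relative corrections of order $a^6/T^6$,
\begin{align}
\mathcal E&=\frac{3\pi^4T^4}{\ell^3}+\frac{\pi^2T^2a^2}{4\ell}+\cA\Big(\log\frac T\Lambda-1\Big)\,,\nonumber\\
P_\perp&=\frac{\pi^4T^4}{\ell^3}+\frac{\pi^2T^2a^2}{4\ell}-\cA\log\frac T\Lambda\,,\nonumber\\
P_\|&=\frac{\pi^4T^4}{\ell^3}-\frac{\pi^2T^2a^2}{4\ell}+3\cA\log\frac T\Lambda\,,
\end{align}
and the entropy density, which is scheme independent, is
\be
s=\frac{4\pi^4T^3}{\ell^3}+\frac{\pi^2Ta^2}{2\ell}-\frac{\ell^3(1+3\Delta)}{24\Delta}\frac{a^4}T+O(a^6/T^3)\,.
\ee
Dropping the $a^4$ terms and expanding $\ell=1-\lambda/2+\ldots$ gives back the stress tensor of \cite{JMT}.

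\section{The dual anisotropic plasma}
\label{sec5}

The two shear viscosities of a black brane of the form \eqref{ansatz} were expressed in terms of horizon data in Sec.~5 of \cite{JMT}, following \cite{Rebhan}. We take those formulas as given. In our variables they read
\be
\frac{4\pi\eta_\perp}s=1-2\lambda\,y_\Hh\,,\qquad \frac{4\pi\eta_\|}s=(1-2\lambda\,m_\Hh)\,\frac{g_{xx}}{g_{zz}}\Big|_\Hh\,.
\ee
They can now be evaluated along the whole family of statement II. The first ratio is an explicit algebraic function of $W_\Hh$, through \eqref{hor} and \eqref{mH}. We show in App.~\ref{apphor} that $0<y_\Hh<2$. For $\lambda\ne0$ and any $a/T>0$, the ratio $4\pi\eta_\perp/s$ therefore lies strictly between its isotropic value $1-4\lambda$ and the Einstein value $1$. It tends to a positive constant as $T/a\to0$.

The longitudinal viscosity instead becomes arbitrarily small. From \eqref{lowT},
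\be
\frac{\eta_\|}s\propto\Big(\frac Ta\Big)^{2/(2D_*+1)}\qquad (T/a\to0)\,.
\ee
The exponent is $2/3$ in Einstein gravity and increases with $\lambda$. The DC conductivities of a probe Maxwell field satisfy $\sigma_\|/\sigma_\perp=(g_{xx}/g_{zz})_\Hh$ \cite{JMT}, so their ratio vanishes with the same power.

\section{Conclusion}
\label{sec6}

We have extended the anisotropic GB black brane from order $a^2$ to all values of $a/T$, throughout the window \eqref{window}, and its holographic renormalization from first order in $\lambda$ to all $\lambda<1/4$. The Lifshitz-like infrared region survives the GB term, with an exponent that depends on the coupling and controls the low temperature entropy and transport.

Several questions remain. The black branes are not known in closed form, and we have not computed $W_c$, $c_s$ or $c_g$. We have not shown that there is only one solution for each $a/T$, nor that the solutions are stable, which is a delicate matter even at $a=0$ \cite{BHK}. The values $\lambda=-1$, $1/10$ and $1/5$ come from simple estimates and are unlikely to be sharp. It would be interesting to locate the coupling between $1/10$ and $1/5$ at which the family first fails to reach zero temperature.

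\appendix

\section{Construction of the solutions}
\label{appA}

\subsection{The flow equations}

In the appendices a dot denotes $d/d\rho=h_1^{-1}d/dr$. Besides $u=h_0h_1-h_1'-h_1^2$, define
\be
w=h_0h_3-h_3'-h_3^2\,,\qquad \Phi=fn^2M^2\,,\qquad \beta=2nM-q\,.
\ee
The definitions and \eqref{phiprime} give
\be
\dot f=2(m-f-u)\,,\qquad f\dot q=fqn+qu-w\,,\qquad \dot W=2\beta W\,.
\label{kin}
\ee
We expand the derivatives in \eqref{eqA}--\eqref{eqC}, using \eqref{constraint} in the first, and obtain
\begin{align}
2Eu+Dw&=2\Phi\,,\label{A1}\\
M\left[n(2m+f)-u+w\right]-bfn\,\dot m&=W\,,\label{A2}\\
E\dot m+(m-f)(1+q-2bmq)+(m+f)Eu/f+b(m-f)(qu+w)&=0\,.\label{A3}
\end{align}
Eliminating $w$ and $\dot m$ with the help of $E-bnf=D$ and $D-b(m-f)=M$, we find
\be
Ju=U-W\,,\qquad U=nM(2m+f)+\frac{2M\Phi}D+\frac{bf(m-f)}E\,nB\,,
\label{usol}
\ee
where $B=1+q-2bmq+2b\Phi/D$. With $W$ given by \eqref{constraint}, these equations define an analytic flow in the three variables $(f,m,q)$ wherever $f,D,E,J>0$. From \eqref{kin} and \eqref{A2} we also have
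\be
f\frac{d(nM)}{d\rho}=W-nM(2m+f+fq-u)\,.
\label{nM}
\ee

\subsection{Zero temperature}
\label{appT0}

By \eqref{eqC} the plane $m=f$ is invariant. On it $M=D$, $J=3D$ and
\be
u=f(1+q)-\frac{4-2f}D\,,\qquad \dot f=-2u\,,\qquad \dot q=-n\beta+\frac{Zu}f\,,\qquad Z\equiv q+\frac{2E}D\,.
\label{plane}
\ee
We work in the region $\Omega=\{f>0,\ D>0,\ 0<q\le1\}$ of this plane.

\paragraph{Fixed points.}
These require $u=0$ and $n\beta=0$. If $n=0$, then $f-\lambda f^2=1$ and we obtain the AdS point $f=1/\ell^2$. If $\beta=0$, then $q=2D/(2D+1)\equiv1/\zeta$. In this case $u=0$ gives the value $f_*$ in \eqref{zeta}, and $D=1-bf_*$ is the cubic \eqref{cubic}. Along the cubic,
\be
\frac{d\lambda}{dD_*}=-\frac{16D_*^3+14D_*^2+2D_*+1}{8(2D_*+1)^2}<0\,,
\ee
with $\lambda\to1/4$ as $D_*\to0$ and $\lambda\to-\infty$ as $D_*\to\infty$. The positive root therefore exists and is unique. We call this fixed point $\mathsf L$. Eq.~\eqref{nM} gives $W=\frac12fq(3+q)$ there, which completes the derivation of \eqref{lif}.

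At the AdS point, $m-f$, $W$ and $fnM-W/2$ are local coordinates on the three-dimensional space. By \eqref{eqC}, \eqref{kin} and \eqref{nM} they diagonalize the linearized flow, with eigenvalues $-4$, $-2$ and $-4$. The AdS point is thus a sink. By the Poincar\'e-Dulac theorem \cite{Arnold}, an analytic flow near a sink is analytically conjugate to a polynomial one containing only resonant terms. Here the only resonance is $4=2+2$. Solutions tending to this point are therefore convergent series in $e^{-2\rho}$ and $\rho e^{-4\rho}$, analytic in the initial data. In particular they have the form \eqref{FG}.

At $\mathsf L$ one has $n=1/(2D+1)$, $Z=n(6D+2/D)$ and $u_f\equiv\partial_fu=2(1+q)+n/D$. The linearization of \eqref{plane} in $(f,q)$ is
\be
\begin{pmatrix}-2u_f&-2f\\ 2bn^2+Zu_f/f&\ 1+Z\end{pmatrix},\qquad
\det=-\frac{2(16D^3+14D^2+2D+1)}{D(2D+1)^2}<0\,.
\label{saddle}
\ee
By \eqref{eqC} the eigenvalue transverse to the plane is $-(3+q)$. So $\mathsf L$ is a hyperbolic saddle, and its unstable manifold is a curve in the plane.

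\paragraph{Orbits in the plane.}
From \eqref{plane},
\be
\dot u\big|_{u=0}=-fn\beta\,,\qquad \dot\beta\big|_{\beta=0}=-\frac uf\Big[6D+\frac2D-\frac{4(1-D)}{2D+1}\Big]\,.
\label{cross}
\ee
The bracket is positive because $6D+2/D\ge4\sqrt3$. On a non-constant orbit in $\Omega$, the product $u\beta$ thus has a strictly negative derivative at each of its zeros, and so it vanishes at most once. Consequently $f$ is monotonic near both ends of the orbit. If an end stays in a compact subset of $\Omega$, then $f$ is constant and $u=0$ on its limit set. That set consists of fixed points and is connected, so the end converges to AdS or to $\mathsf L$.

By \eqref{saddle}, $(u,\beta)$ are local coordinates at $\mathsf L$. By \eqref{cross}, the linearization has negative off-diagonal entries in these coordinates, so its unstable eigenvector has $u\beta<0$. This sign persists along both unstable branches while they are in $\Omega$. Hence $f$ is strictly monotonic on them, and no orbit in $\Omega$ is homoclinic to $\mathsf L$. We conclude:
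\begin{quote}
$(\star)$ A nonempty compact invariant subset of $\Omega$ either contains the AdS point or equals $\{\mathsf L\}$.
\end{quote}

\paragraph{The domain wall.}
Follow the unstable branch with $u>0$ and $\beta<0$. Since $f$ decreases, $D\ge\min(D_*,1)$. Since $W>0$, eq.~\eqref{eqB} keeps $n>0$. The inequality $\beta<0$ gives $q>2D/(2D+1)$. Finally, $u>0$ and $q<1$ imply $f-\lambda f^2>1$, that is, $f>1/\ell^2$. The branch therefore stays in a compact subset of $\Omega$ and converges to a fixed point with $f<f_*$, which must be AdS. A common rescaling of the boundary coordinates gives any value of $|a|$. This proves statement I.

\subsection{The horizon}
\label{apphor}

In the rest of this appendix $-2\le b<1/5$. Let $0<W_\Hh\le2$ and consider the left side of \eqref{quad} minus the right side. For $b\ge0$ it is non-positive at $m=2$ and at least $\frac32-\frac{25}4b>0$ at $m=5/2$. For $b<0$ it is negative at $m=5/3$ and positive at $m=2$. The root \eqref{mH} thus lies in $[2,5/2)$ or in $(5/3,2)$, respectively. In both cases \eqref{hor} gives
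\be
0<y_\Hh<\min(2,m_\Hh)\,,\qquad M_\Hh>\tfrac12\,,\qquad (nM)_\Hh=\frac{W_\Hh}{2m_\Hh}<\tfrac35\,,
\label{horbounds}
\ee
and $J_\Hh=3M_\Hh-n_\Hh(1-M_\Hh)>0$.

To construct the solution near $r=0$, take $\tilde h_1=h_1/r$ and $\tilde h_3=h_3/r$ to be bounded, even, holomorphic functions on $|r|<r_0$, close to $m_\Hh$ and $y_\Hh$. Eq.~\eqref{eqC} integrates to
\be
e^{A_0-A_1}=2\pi T\int_0^r\omega\,dr\,,\qquad \omega=\frac{e^{A_3(0)-A_3-3A_1}}{E}\,.
\label{omega}
\ee
Hence $rh_0=1+O(r^2)$ and $V\propto r(1+O(r^2))$, while \eqref{phiprime} gives $W=W_\Hh+O(r^2)$. Integrating \eqref{eqA} and \eqref{eqB} from $0$ and dividing by $rV$, we get
\be
\left(2\tilde h_1+\tilde h_3,\ (\tilde h_1-\tilde h_3)(1-b\tilde h_1)\right)=\left(6-\tfrac12W_\Hh,\ \tfrac12W_\Hh\right)+\mathcal N[\tilde h_1,\tilde h_3]\,.
\ee
Both $\mathcal N$ and its Lipschitz constant are $O(r_0^2)$ in the supremum norm. The map on the left has Jacobian $-J_\Hh\ne0$. For small $r_0$ the contraction principle gives a unique solution, analytic in $r^2$ and in $W_\Hh$, including at $W_\Hh=0$. The horizon is therefore smooth and non-degenerate.

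It remains to check the constraint, which is the vanishing of $\mathcal H=\sum p_ih_i+p_\phi\phi'-L$. The equations just solved are the dilaton equation and $p_i'=\partial L/\partial A_i-\mathcal H$. They imply $(V\mathcal H)'=0$. Since $V\mathcal H$ vanishes at $r=0$, it vanishes everywhere.

We will also use the following consequence of \eqref{omega}. Suppose that $h_1,h_3\ge0$, that $f\le m$, and that $E$ and $m$ lie between positive constants. Then $E\omega$ is non-increasing, and
\be
h_0-h_1=\frac{\omega}{\int_0^r\omega\,dr}\le\frac{c_1}r\,,\qquad h_1=\frac m{h_0}\ge c_2\min(r,1)\,,
\label{radial}
\ee
where $c_1,c_2>0$ depend only on those constants.

\subsection{A priori bounds}
\label{appbounds}

We claim that, \emph{as long as $W\le2$, the solution can be continued and stays on the regular branch, with $m$, $q$, $D$, $E$, $M$ and $J$ between positive constants that depend only on $b$.}

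By \eqref{horbounds}, the conditions
\be
h_1>0\,,\qquad q>0\,,\qquad M>\tfrac25\,,\qquad nM<\sqrt3
\label{boot}
\ee
hold just outside the horizon. Assume that they and $W\le2$ hold on $(0,r_1)$. Eq.~\eqref{eqB} gives $n>0$. By \eqref{eqC} neither $h_0-h_1$ nor $E$ can vanish, so $m>f$ and $E>0$. Dividing the integrals of \eqref{eqB} and \eqref{eqA},
\be
\frac{nM}{2+qD}=\frac{\int_0^rVW\,dr}{\int_0^rV\Sigma\,dr}\,.
\label{ratio}
\ee

\paragraph{The case $0\le b<1/5$.}
Here $M\le D\le E\le1$. Since $n^2M^2\le n$, the coefficient of $f$ in \eqref{constraint} is at least $3qM>0$. Hence $m\le3$ and $M\ge1-3b>2/5$. Since $\Sigma\ge10$, eq.~\eqref{ratio} gives $nM\le(3-n)/5$, so that
\be
n\le\frac3{1+5M}\le\frac1{2-5b}<1\,.
\ee
Also $nM\le1$ and $J=3M-n(D-M)/E\ge3M-1>1/5$.

\paragraph{The case $-2\le b<0$.}
Here $1\le E\le D\le M$ and $J\ge3$. Using $n^2M^2<3$ and $f<m$ in \eqref{constraint}, we get $3|b|mfq\le6-W/2$. This implies
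\be
\Sigma\ge8-\tfrac23W\ge\tfrac{20}3\,,\qquad (bfq)^2\le2|b|\le4\,.
\ee
Eq.~\eqref{ratio} then gives $nM\le\frac3{10}(2+qD)\le\frac32<\sqrt3$. Dividing the first of these inequalities by $M$ gives $n\le\frac3{10}(2+q)$, so $q\ge4/13$. The constraint now yields $6\ge2m-\frac54f$, so $m\le8$.

\medskip
In both cases \eqref{constraint} gives $5\le6m+3|b|m^2$, which bounds $m$ from below. Thus \eqref{radial} applies. None of the conditions \eqref{boot} can fail at $r_1$, and the solution stays in a compact part of the domain of the flow as $r\to r_1$. This proves the claim.

\subsection{A barrier}
\label{appbarrier}

We next show that, under the bounds just derived,
\be
W=2\ \text{ and }\ \beta=0\qquad\Longrightarrow\qquad\dot\beta>0\,.
\label{barrier}
\ee
At $\beta=0$ we have $2nM=q$ and $\Phi=fq^2/4$. Eqs.~\eqref{kin} and \eqref{nM} give
\be
f\dot\beta=2W-2q(m+f)+w\,.
\ee
If $U<W$, then $u<0$ by \eqref{usol} and $w>0$ by \eqref{A1}. It therefore suffices to prove that $q(m+f)<2$ and $U<2$. At such a point,
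\begin{align}
nB&=n^2+q^2+\frac{nq^2}2\frac{bf}D\,,\\
U&=q(m+f)-\tfrac12qnf+bf(m-f)\Big[\frac{nB}E-\frac{q^2}{2D}\Big]\,,\label{Ub}\\
5&=(2+q)m+f\left(1+2q-3bmq-\tfrac14q^2\right).\label{five}
\end{align}

For $b\le0$, eq.~\eqref{five} gives $5\ge\frac{11}4q(m+f)$, so $q(m+f)\le20/11$. Moreover $bf/D>-1$ implies $nB\ge q^2/2$. Since $E\le D$, the bracket in \eqref{Ub} is non-negative, and $U\le q(m+f)$.

For $0<b<1/5$ we have $q=2M/(2M+1)\le2/3$ and $bm<3/5$. Eq.~\eqref{five} then gives $(2+q)m+f\le5$. Together with $f<m$ this implies
\be
q(m+f)\le\frac{10q}{3+q}\le\frac{20}{11}\,,\qquad f\le\frac53\,,\qquad \frac{bf}E\le\frac{bf}D<\frac12\,.
\ee
Since $M>2/5$, we have $4/9<q\le2/3$, and so $nB\le\frac59+\frac1{27}<\frac23$. Hence
\be
U\le q(m+f)+\tfrac13(m-f)\le\tfrac38\left[(2+q)m+f\right]\le\tfrac{15}8\,.
\ee
This proves \eqref{barrier}.

\subsection{Shooting}

Let $I$ be the set of $W_\Hh\in(0,2)$ for which the solution has $W<2$ everywhere and tends to the AdS point. Since that point is a sink at which $W=0$, continuous dependence on $W_\Hh$ shows that $I$ is open. It also shows that $I$ contains all small $W_\Hh$, because $W_\Hh=0$ is the isotropic black brane. Let $(0,W_c)$ be the largest interval of this form in $I$.

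The solution with $W_\Hh=W_c$ exists for all $r$ and has $W\le2$. Indeed, by App.~\ref{appbounds} it cannot break down while $W\le2$, and if it exceeded $2$ then so would its neighbors in $I$. If $W_c$ were equal to $2$, then $\beta_\Hh=(2-y_\Hh)/m_\Hh>0$ and $W$ would exceed $2$ at once. So $W_c<2$. At a point outside the horizon with $W=2$ we would have $\beta=0$ and $\dot\beta\le0$, contradicting \eqref{barrier}. So $W<2$ everywhere.

Since $I$ is open, $W_c\notin I$, and this solution does not tend to AdS. By App.~\ref{appbounds} and \eqref{radial}, its limit set is a compact invariant subset of $\Omega$. That set cannot contain the sink, so by $(\star)$ it is $\{\mathsf L\}$. The convergence is exponential because $\mathsf L$ is hyperbolic. This is the black brane asymptotic to \eqref{lif}.

On $(0,W_c)$ the integrals in \eqref{aTs} converge locally uniformly, so $a/T$ is continuous. Near $W_\Hh=0$, the ratio $a^2/T^2$ and the FG coefficients are analytic in $W_\Hh$, and $a^2/T^2=2\pi^2W_\Hh/\ell^2+O(W_\Hh^2)$. This justifies the expansion used in Sec.~\ref{sec4}, and shows that $a/T\to0$ as $W_\Hh\to0$.

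\subsection{Low temperature}

Fix a small ball around $\mathsf L$. As $W_\Hh\to W_c$ from below, the orbit follows the critical one into this ball and stays there for a $\rho$-interval of length $\rho_{\mathsf L}\to\infty$. Its exit points accumulate on the unstable manifold. They cannot accumulate on the branch with $u<0$. That branch would inherit the bounds of App.~\ref{appbounds}, and would then converge to a fixed point with $f>f_*$, which does not exist. After leaving the ball, the orbit therefore converges to the domain wall of App.~\ref{appT0}.

We use the standard estimate for passage near a hyperbolic fixed point \cite{Shilnikov}. An orbit that stays in a sufficiently small ball for $0\le\sigma\le\rho_{\mathsf L}$ lies within a distance $c\,(e^{-\nu\sigma}+e^{-\nu(\rho_{\mathsf L}-\sigma)})$ of the fixed point, with $c,\nu>0$ independent of $\rho_{\mathsf L}$. Let $Q$ be any of the three integrands in \eqref{aTs}. Each is smooth, finite at the horizon and zero at the AdS point. Dominated convergence then gives
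\be
\int_0^\infty Q\,d\rho=Q(\mathsf L)\,\rho_{\mathsf L}+{\rm const}+o(1)\,.
\ee
At $\mathsf L$ we have $n(2M+1)=1$, $u=0$ and $n=1-1/\zeta$. In our units, $T$, $a\,e^{-\rho_{\mathsf L}}$ and $s\,e^{-(1-1/\zeta)\rho_{\mathsf L}}$ therefore have finite positive limits. In particular $a/T\to\infty$, so by continuity $a/T$ takes every positive value. Eliminating $\rho_{\mathsf L}$ from the dimensionless quantities $s/T^3$ and $(g_{xx}/g_{zz})_\Hh=e^{-2\int n\,d\rho}$ gives \eqref{lowT}. This completes the proof of statement II.

\section{Bound on the anisotropy at large coupling}
\label{appB}

Let $\epsilon=1-4\lambda\in(0,1/5]$, and consider an asymptotically AdS black brane with $a\ne0$ on the regular branch. As before, \eqref{eqB} and \eqref{eqC} give $n>0$ and $m>f$. Eq.~\eqref{quad} gives $m_\Hh>2$ and
\be
W_\Hh=\frac6b\Big(1+2b-bm_\Hh-\frac2{m_\Hh}\Big)\le\frac6b\left(1-\sqrt{2b}\right)^2\le\frac{21}5\epsilon^2\,.
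\ee
As long as $q\ge0$ and $W\le W_\Hh$, eq.~\eqref{ratio} implies
\be
nM\le\frac{3W_\Hh}{12-W_\Hh}\le\frac{15}{14}\epsilon^2\,.
\label{B1}
\ee
Multiplied by $b$, the constraint \eqref{constraint} can be rearranged as
\be
3-3\epsilon-\tfrac12bW=3(1-M)-n(D-M)+(1-D)(3Mq-n^2M^2)\,.
\ee
The condition $J>0$ says that $n(D-M)<3ME\le3M$. Since also $n^2M^2\le M$, we obtain
\be
M\ge\tfrac37\epsilon\,.
\label{B2}
\ee
At the horizon $D=E=1$ and $nM=W_\Hh/2m_\Hh$, so \eqref{B1} and \eqref{B2} hold there with no assumption on $q$. Together they give $n\le\frac52\epsilon\le\frac12$ and $\beta<-\frac25$. The conditions $q\ge0$ and $W\le W_\Hh$ therefore persist for all $r$, and
\be
W\le W_\Hh\,e^{-4\rho/5}\,.
\ee

We now have $\frac37\epsilon\le E\le1$, and \eqref{constraint} with $M>0$ gives $\frac56\le m\le1/b$. So \eqref{radial} applies and $\rho\ge c_2(r-1)$. Consequently $\int_0^\infty\omega\,dr$ and $\int_0^\infty W\,dr$ are bounded by constants that depend only on $\lambda$. By \eqref{omega} the first integral is $1/2\pi T$, so $T$ is bounded below.

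The dilaton equation is $\phi''+(V'/V)\phi'=2W$. Here $V'/V\ge h_0\ge\sqrt{5/6}$, and $\phi'\ge0$ vanishes at both ends. Integrating it bounds $\int\phi'dr=2\int nM\,d\rho$ from above. By \eqref{B2}, the integral $\int n(2M+1)\,d\rho$ is then bounded too, and so is $a$ in \eqref{aTs}. This proves statement III.

\end{document}
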